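\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Cay}{\mathsf{Cay}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\bn}{{\bm\nu}}
\newcommand{\gab}{g_{I\setminus\{a,b\}}}

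\title{Chromatic thresholds for linear equations\\ in all finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Wu, Yang and Zhang showed that a linear equation has vanishing chromatic threshold over the groups $\FF_p$ exactly when three or more of its coefficients add up to zero. They left open the classification over other finite abelian groups. We give this classification for every homogeneous equation and every family of finite abelian groups, without assuming that the coefficients act invertibly. Their criterion persists for all cyclic groups. For the class of all finite abelian groups it must be supplemented by explicit divisibility conditions: for instance, the threshold of $x_1+\dots+x_t=2z$ then vanishes exactly when $t$ is even and $t\ge4$.

The positive direction combines almost-periodicity along a subgroup with a recurrence theorem for the directions that Fourier analysis does not control. For the converse we construct K\v{r}\'i\v{z}-type sets for all moduli and transplant finitely many of them simultaneously into the given groups.
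\end{abstract}

\section{Introduction}

A dense set that avoids a linear equation may or may not generate a Cayley graph of bounded chromatic number. This paper determines how the outcome depends jointly on the equation and on the ambient group.

Throughout, $\cL:\sum_{i=1}^kc_ix_i=0$ is an equation with $k\ge3$ nonzero integer coefficients, and $G$ is a finite abelian group. We call $A\subseteq G$ \emph{$\cL$-solution-free} if no $k$ distinct elements of $A$ satisfy $\cL$. The digraph $\Cay(G,A)$ has an arc $u\to v$ whenever $v-u\in A\setminus\{0\}$. The chromatic number of a digraph is that of its underlying graph.

\begin{definition}
The \emph{chromatic threshold} $\delta_\chi(\cL,\cG)$ of $\cL$ over a family $\cG$ of finite abelian groups is the infimum of those $d>0$ for which $\chi(\Cay(G,A))$ is bounded over all $G\in\cG$ and all $\cL$-solution-free $A\subseteq G$ with $|A|\ge d|G|$.
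\end{definition}

This analogue of a graph parameter of Erd\H{o}s and Simonovits \cite{ES} was introduced, for groups of prime order, by Liu, Wu, Yang and Zhang.

\begin{theorem}[{\cite[Theorem 1.4]{LWYZ}}]\label{thm:prime}
We have $\delta_\chi(\cL,\{\FF_p:p\text{ prime}\})=0$ if and only if $\sum_{i\in I}c_i=0$ for some $I\subseteq[k]$ with $|I|\ge3$.
\end{theorem}

In \cite[Section 6]{LWYZ} they raise the problem of a classification over broader families of groups. They note that their positive argument suggests an extension when the coefficients act invertibly, and that their construction is tied to prime cyclic groups. We solve the problem for all families.

\subsection{A criterion uniform over all groups}

For $I\subseteq[k]$ put
\[
s_I=\sum_{i\in I}c_i,\qquad g_I=\gcd(c_i:i\in I),\qquad s=s_{[k]},
\]
with $s_\varnothing=g_\varnothing=0$.

\begin{theorem}\label{thm:all}
The chromatic threshold of $\cL$ over the class of all finite abelian groups vanishes if and only if both of the following hold.
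\begin{itemize}
\item[(i)] Some $I\subseteq[k]$ with $|I|\ge3$ satisfies $s_I=0$, $g_I=g_{[k]}$, and $\gab\mid s$ for all distinct $a,b\in I$.
\item[(ii)] No prime divides exactly $k-2$ of the coefficients.
\end{itemize}
\end{theorem}

Unlike in Theorem~\ref{thm:prime}, the coefficients outside the zero-sum set now matter. The equation $x_1+\dots+x_t=2z$ has vanishing threshold over prime fields for every $t\ge2$. Over all finite abelian groups its threshold vanishes exactly for even $t\ge4$.

\subsection{Arbitrary families}

Write $G[m]=\{x\in G:mx=0\}$, so that $G[0]=G$. Call a sequence $(G_n)$ with $|G_n|\to\infty$ \emph{regular} if, for all integers $u,v,m$, the index $[uG_n[m]+vG_n:vG_n]$ is eventually constant or tends to infinity. By diagonalization, every sequence with $|G_n|\to\infty$ has a regular subsequence. Hence \emph{$\delta_\chi(\cL,\cG)=0$ if and only if the threshold vanishes over every regular sequence in $\cG$}, and it is enough to treat regular sequences.

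We usually suppress $n$. For sequences of subgroups $X,Y\le G$, we write $X\lesssim Y$ if $[X+Y:Y]$ is bounded.

\begin{definition}\label{def:forcing}
Let $(G_n)$ be regular and let $m\ge0$ be an integer. A possibly empty set $I\subseteq[k]$ is \emph{$m$-forcing} if
\begin{enumerate}[label=(F\arabic*)]
\item $s_IG=0$ for all large $n$;
\item $c_jG[m]\lesssim g_IG$ for every $j\notin I$;
\item $sG[m]\lesssim\gab G$ for all distinct $a,b\in I$;
\item either $m\nmid c_j$ for some $j\notin I$, or $[G:g_IG]\cdot|\gab G|\to\infty$ for all distinct $a,b\in I$.
\end{enumerate}
\end{definition}

Here is our main result.

\begin{theorem}\label{thm:main}
For every equation $\cL$ and every regular sequence $(G_n)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\delta_\chi(\cL,\{G_n\})=0$.
\item[(b)] For every $m\ge0$ with $|G_n[m]|\to\infty$, some $I\subseteq[k]$ is $m$-forcing.
\end{itemize}
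\end{theorem}

To read the conditions, let the variables in $I$ range over a dense set and the others over a sparse, highly chromatic subset of $G[m]$. If (F1) fails, one character can exclude such solutions. If (F2) fails, the dense variables disappear in a large quotient. If (F3) fails, only a canceling pair of them survives in a large quotient where the equation is not translation-invariant. If (F4) fails, two of them can be forced to coincide. The theorem says that there are no other obstructions, and that these four can be imposed simultaneously.

In the familiar families the criterion simplifies.

\begin{corollary}\label{cor:cases}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Over a regular sequence whose exponents tend to infinity, the threshold vanishes if and only if some $I$ with $|I|\ge3$ and $s_I=0$ satisfies \textup{(F2)} and \textup{(F3)} with $m=0$.
\item Over any family of bounded rank and unbounded order, such as all cyclic groups, the threshold vanishes if and only if $s_I=0$ for some $I$ with $|I|\ge3$.
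\item For a fixed prime $\ell$, the threshold over $\{\FF_\ell^n:n\ge1\}$ vanishes if and only if either $\ell$ divides all coefficients, or some three or more coefficients, each prime to $\ell$, have sum divisible by $\ell$.
\end{enumerate}
\end{corollary}

Part (2) contains Theorem~\ref{thm:prime}. Cyclic groups and vector spaces together do not determine the general answer. The equation $x_1+\dots+x_5=2z$ has vanishing threshold in cases (2) and (3), for every $\ell$. Over $\ZZ_2^n\times\ZZ_3$, however, the nonempty sets satisfying (F1) have coefficients $(1,1,-2)$ and violate (F3) for $m=0$, so the threshold is positive.

\subsection{Related results and our approach}

\paragraph{Earlier work.}
Tung \cite{Tung} proved a sparse counterpart of one direction of Theorem~\ref{thm:prime}, for Sidon sets in cyclic groups of order prime to the coefficients. Bohr sets in $c_1A+c_2A+c_3A$ with $c_1+c_2+c_3=0$ were found by Bergelson and Ruzsa \cite{BR} in $\ZZ$, and by Le and L\^e \cite{LL} in compact groups when each $c_iG$ has finite index. The main difficulty here is that these indices may be unbounded.

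\paragraph{The direction $(b)\Rightarrow(a)$.}
As in \cite{LWYZ}, we place the variables outside $I$ in a Bohr set and count the completions to a solution. With torsion, the count is almost periodic only along a subgroup, and it can vanish at points of every Bohr set of bounded complexity. We get around this by adding a dummy variable with coefficient $-s$, so that the coefficients outside $I$ also sum to zero. A recurrence statement (Proposition~\ref{prop:rec}) then gives many completions. Condition (F3) puts the dummy term in the subgroup of almost-periodicity, so it can be deleted. The first step towards the recurrence statement, Lemma~\ref{lem:walk}, is an ordered relative of the results of Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM} on colored cycles and equations of genus two.

\paragraph{The direction $(a)\Rightarrow(b)$.}
We keep from \cite{LWYZ} the plan of joining a sparse highly chromatic set to a dense one. It builds on the Hamming-ball example of K\v{r}\'i\v{z} \cite{Kriz} and Ruzsa, which \cite{LWYZ} extends to odd primes. We need composite moduli, and we reach them one prime factor at a time in a group of step functions. This step is inspired by the extreme amenability theorems of Farah and Solecki \cite{FS} and Sabok \cite{Sabok}, although we use a different norm. We then encode all the required obstructions in one digraph of large girth and map its vertices randomly into $G[m]$. The image behaves like a Kronecker set; see Griesmer \cite{Gr} for related uses of such sets in recurrence.

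\paragraph{Organization.}
Section~\ref{sec:prelim} gathers tools, and Section~\ref{sec:suff} proves $(b)\Rightarrow(a)$. Section~\ref{sec:kriz} builds the graphs used in Section~\ref{sec:nec} to prove $(a)\Rightarrow(b)$. Section~\ref{sec:explicit} derives Corollary~\ref{cor:cases} and Theorem~\ref{thm:all}.

\section{Preliminaries}\label{sec:prelim}

Let $\TT=\mathbb R/\ZZ$, let $\|\theta\|$ be the distance from $\theta\in\TT$ to $0$, and put $\e(\theta)=e^{2\pi i\theta}$. The Sylow $\ell$-subgroup of $G$ is $G_{(\ell)}$. For a character $\xi\in\widehat G$ we put $\widehat f(\xi)=\EE_xf(x)\overline{\xi(x)}$. Norms $\|\cdot\|_t$ use counting measure. For $E\subseteq G$ we abbreviate $\chi(\Cay(G,E))$ to $\chi(E)$.

\begin{fact}\label{fact:chi}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\chi(E\cup E')\le\chi(E)\chi(E')$.
\item If a homomorphism maps $E$ into a finite set $Y$ with $0\notin Y$, then $\chi(E)\le2|Y|+1$.
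\item If a subgroup $T$ is partitioned into $M$ sets $V$ with $V-V\subseteq B$, then $\chi(T\setminus B)\le M$ and $|B|\ge|T|/M$.
\end{enumerate}
\end{fact}

For (1) take the product coloring. For (2) pull back a greedy coloring. For (3) copy the partition to each coset of $T$.

\subsection{Topology}

The following consequence of Dold's theorem \cite{Dold} is \cite[Theorem 2.1]{LWYZ} for odd $\ell$, and the Lusternik--Schnirelmann theorem for $\ell=2$.

\begin{theorem}\label{thm:cover}
Let $\ell$ be prime and $(M-1)(\ell-1)<2d$. If $M$ closed sets cover the unit sphere of $\mathbb C^d$, then one of them contains both $x$ and $\e(1/\ell)x$ for some $x$.
\end{theorem}

The next lemma is implicit in \cite[Section 4]{LWYZ}, whose sector construction we use.

\begin{lemma}\label{lem:hamming}
For each prime $\ell$ and each $M$ there is $R$ such that, for every $N$, every $M$-coloring of $\ZZ_\ell^N$ has points $v,v'$ of the same color for which $v'-v-\bm1$ has at most $R$ nonzero entries.
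\end{lemma}

\begin{proof}
Take $d=M\ell$ and $\omega=\e(1/\ell)$. Choose $z_1,\dots,z_N\in\mathbb C^d$ so that any $2d$ or fewer are linearly independent over $\mathbb R$. Let $Z$ be the union of the lines $\omega^j\mathbb R\subseteq\mathbb C$. For each unit vector $x$, at most $R=2d\ell$ indices $i$ have $\langle x,z_i\rangle\in Z$. Call $x$ generic if there is no such index. Generic points are dense, and for them we define
\[
v(x)_i=\Bigl\lfloor\frac{\ell}{2\pi}\arg\langle x,z_i\rangle\Bigr\rfloor\bmod\ell .
\]
Then $v(\omega x)=v(x)+\bm1$. Let $U_j$ be the closure of the set of generic $x$ for which $v(x)$ has color $j$. By Theorem~\ref{thm:cover}, some $U_j$ contains $x$ and $\omega x$. So there are generic $x',x''$ arbitrarily near $x$ such that $v(x')$ and $v(\omega x'')=v(x'')+\bm1$ have color $j$. When they are near enough, $v(x')_i=v(x'')_i$ whenever $\langle x,z_i\rangle\notin Z$.
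\end{proof}

\subsection{Additive combinatorics}\label{sec:count}

We need a H\"older inequality in which the useful factors vary with the prime. It is a variant of Finner's inequality \cite{Finner}.

\begin{lemma}\label{lem:holder}
Let $t\ge1$, and let $\pi_i:X\to Y_i$ $(i\in[r])$ be homomorphisms of finite abelian groups. Suppose that for every prime $\ell$ at least $t$ of them are injective on $X_{(\ell)}$. Then all $F_i:Y_i\to[0,\infty)$ satisfy
\[
\sum_{x\in X}\prod_iF_i(\pi_ix)\le\prod_i\|F_i\|_t .
\]
\end{lemma}

\begin{proof}
If $X$ is an $\ell$-group, apply H\"older's inequality to $t$ injective factors and use $\|F_i\|_\infty\le\|F_i\|_t$ on the rest. In general write $X=X_{(\ell)}\oplus X'$ and $Y_i=(Y_i)_{(\ell)}\oplus Y_i'$. The maps respect these splittings. Summing over $X_{(\ell)}$ first gives the bound $\sum_{x'\in X'}\prod_iF_i'(\pi_ix')$, where $F_i'(y')=\|F_i(\cdot,y')\|_t$. Since $\|F_i'\|_t=\|F_i\|_t$, induction on the number of primes dividing $|X|$ finishes the proof.
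\end{proof}

The following notation is used through Section~\ref{sec:rec}. Let $c_1,\dots,c_r$ be integers with $(c_1+\dots+c_r)G=0$; eventually they will be the coefficients in a forcing set. Put
\[
H=\sum_ic_iG,\qquad H_{ab}=\sum_{i\ne a,b}c_iG,\qquad D=H\cap\bigcap_{a\ne b}H_{ab}.
\]
For $A\subseteq G$ and $v\in H$ define
\[
K_v=\Bigl\{x\in G^r:\sum_ic_ix_i=v\Bigr\},\qquad h(v)=\frac{|K_v\cap A^r|}{|K_v|}.
\]
If $H\neq0$, we subtract $\sum_ic_i$ from $c_1$. This does not change its action on $G$, so we may assume that $\sum_ic_i=0$ in $\ZZ$. With $g=\gcd(c_1,\dots,c_r)\ne0$ we then have $H=gG$, and
\begin{equation}\label{eq:two}
\text{for every prime $\ell$, at least two of the integers $d_i=c_i/g$ are prime to $\ell$.}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $x$ be uniform in $K_v$. Each $x_i$ is uniform in $G$. For $a\ne b$, the probability that $x_a=x_b$ equals $1/([G:H]\,|H_{ab}|)$ if $v\in H_{ab}$, and is zero otherwise.
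\end{lemma}

\begin{proof}
The set $K_v$ is invariant under adding $(u,\dots,u)$, which gives the first statement. It has $|G|^r/|H|$ elements. Since $(c_a+c_b)G\subseteq H_{ab}$, the form $\sum_ic_ix_i$ maps the subgroup $\{x_a=x_b\}$ onto $H_{ab}$, with fibers of size $|G|^{r-1}/|H_{ab}|$.
\end{proof}

Supersaturation in general abelian groups is usually derived from removal lemmas; see \cite{KSV}. For completeness we derive it from the density Hales--Jewett theorem \cite{DHJ}: given $r\ge2$ and $\alpha>0$, for large $N$ every subset of $[r]^N$ of density at least $\alpha$ contains a combinatorial line.

\begin{lemma}\label{lem:super}
If $|A|\ge\eps|G|$, then $h(0)\ge\delta$ for some $\delta=\delta(r,\eps)>0$.
\end{lemma}

\begin{proof}
For $r\le1$ we have $h(0)\ge\eps^r$. Otherwise take $N$ as above for $\alpha=\eps/2$. Choose $x^1,\dots,x^N\in K_0$ independently and uniformly, and put $\pi(\omega)=\sum_jx^j_{\omega_j}$ for $\omega\in[r]^N$. Each $\pi(\omega)$ is uniform in $G$. So with probability at least $\eps/2$ the set $\pi^{-1}(A)$ has density at least $\eps/2$ and contains a line. A fixed line with wildcard set $W$ is mapped to $\sum_{j\in W}x^j+(u,\dots,u)$, where $u$ depends only on the other $x^j$. This tuple is uniform in $K_0$. Hence $(r+1)^Nh(0)\ge\eps/2$.
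\end{proof}

\subsection{Regularity and sparse graphs}

We use the weak regularity lemma for arrays and the sparse incomparability lemma.

\begin{theorem}[\cite{FK}]\label{thm:weak}
For all $d$ and $\eta>0$ there is $M$ with the following property. Given finite sets $X_i$ and $f:X_1\times\dots\times X_d\to[0,1]$, each $X_i$ has a partition into at most $M$ parts such that the average $\tilde f$ of $f$ over products of parts satisfies $|\EE(f-\tilde f)(x)\prod_i\phi_i(x_i)|\le\eta$ for all $\phi_i:X_i\to[0,1]$.
\end{theorem}

\begin{theorem}[\cite{NR,NZ}]\label{thm:sparse}
For every $k$, every finite graph of chromatic number greater than $M$ receives a homomorphism from a finite graph of girth greater than $k$ and chromatic number greater than $M$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main} $(b)\Rightarrow(a)$}\label{sec:suff}

We establish two properties of the counting function $h$ and then combine them.

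\subsection{Almost-periodicity along a subgroup}

\begin{proposition}\label{prop:ap}
For each $\tau>0$ there is $\Gamma\subseteq\widehat D$ with $|\Gamma|\le\tau^{-2}$ such that $|h(v+u)-h(v)|\le3\tau$ whenever $v\in H$, $u\in D$, and $|\zeta(u)-1|\le\tau$ for all $\zeta\in\Gamma$.
\end{proposition}

\begin{proof}
We may assume $D\ne0$, so $r\ge3$. Define $\pi_i:\widehat H\to\widehat G$ by $(\pi_i\xi)(x)=\xi(c_ix)$. Orthogonality on $H$ gives
\[
h(v)=\sum_{\xi\in\widehat H}\xi(v)\prod_i\widehat{1_A}(\pi_i\xi).
\]
Consequently, for $u\in D$,
\begin{equation}\label{eq:diff}
|h(v+u)-h(v)|\le\sum_{\zeta\in\widehat D}\lambda(\zeta)\,|\zeta(u)-1|,
\qquad\text{where }\lambda(\zeta)=\sum_{\xi|_D=\zeta}\prod_i|\widehat{1_A}(\pi_i\xi)|.
\end{equation}

Identify $\widehat D$ with $\widehat H/D^\perp$, and let $\bar\pi_i:\widehat D\to\widehat G/\pi_i(D^\perp)$ be induced by $\pi_i$. For a coset $Q$ of $\pi_i(D^\perp)$, put $F_i(Q)=\|\widehat{1_A}1_Q\|_2$. By Parseval's identity, $\|F_i\|_2\le1$. By \eqref{eq:two}, for each $\ell$ at least two indices have $c_iG_{(\ell)}=H_{(\ell)}$, and for these $\pi_i$ is injective on $\widehat H_{(\ell)}$. Lemma~\ref{lem:holder} with $t=2$, applied to the restrictions of $|\widehat{1_A}|$ to the cosets $\bar\pi_i\zeta$, gives
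\[
\lambda(\zeta)\le\prod_iF_i(\bar\pi_i\zeta).
\]

For fixed $\ell$ the subgroups $c_iG_{(\ell)}$ form a chain. If $a,b$ index the two largest, then $(H_{ab})_{(\ell)}$ is the third largest. So at least three indices have $c_iG\supseteq D_{(\ell)}$. For such an index, $\pi_i\xi$ determines $\xi$ on $D_{(\ell)}$, and hence $\bar\pi_i$ is injective on $\widehat D_{(\ell)}$. Lemma~\ref{lem:holder} with $t=3$ now gives
\[
\sum_\zeta\lambda(\zeta)^{2/3}\le\prod_i\|F_i^{2/3}\|_3\le1.
\]
Take $\Gamma=\{\zeta:\lambda(\zeta)\ge\tau^3\}$. Then $|\Gamma|\le\tau^{-2}$, $\sum_{\zeta\in\Gamma}\lambda(\zeta)\le1$ and $\sum_{\zeta\notin\Gamma}\lambda(\zeta)\le\tau$. The result follows from \eqref{eq:diff}.
\end{proof}

\subsection{Recurrence along balanced arrays}\label{sec:rec}

Call an array $(v_{\nu,j})_{\nu\in[R],j\in[t]}$ of group elements \emph{balanced} if every row sums to zero. For an increasing tuple $\bn=(\nu_1<\dots<\nu_t)$ of rows, put $v(\bn)=\sum_jv_{\nu_j,j}$.

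\begin{lemma}\label{lem:walk}
Let $F\subseteq G$ have density at least $\alpha>0$ and let $R\ge4t/\alpha$. For every balanced $R\times t$ array in $G$, a uniform increasing tuple $\bn$ and an independent uniform $z\in G$ satisfy
\[
\PP\bigl(z\in F,\ z+v(\bn)\in F\bigr)\ge\Bigl(\frac{\alpha}{4t}\Bigr)^{t+1}.
\]
\end{lemma}

\begin{proof}
Let $L=\lceil\alpha R/(4t)\rceil\le\alpha R/(2t)$. Put $F_{\nu,0}=F$ and
\[
F_{\nu,j}=\{z:z-v_{\nu',j}\in F_{\nu',j-1}\text{ for at least $L$ rows }\nu'<\nu\}.
\]
Fix $z$ and $j$. Among the rows $\nu$ with $z-v_{\nu,j}\in F_{\nu,j-1}$, all but the first $L$ have $z\in F_{\nu,j}$.

Now choose $(z_0,\nu)\in G\times[R]$ uniformly and set $z_j=z_{j-1}+v_{\nu,j}$. Each pair $(z_j,\nu)$ is uniform, so
\[
\PP(z_{j-1}\in F_{\nu,j-1},\ z_j\notin F_{\nu,j})\le L/R\le\alpha/(2t).
\]
Since $z_t=z_0$, we obtain $\PP(z_0\in F\cap F_{\nu,t})\ge\alpha/2$. By the recursive definition, each $z\in F_{\nu,t}$ has at least $L^t$ increasing tuples $\bn$ with $z-v(\bn)\in F$. The required probability is therefore at least $(\alpha/2)(L/R)^t$.
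\end{proof}

The next proposition extends this from $x_1-x_2$ to every invariant form. The difficulty is that the two indices in \eqref{eq:two} depend on the prime.

\begin{proposition}\label{prop:rec}
For all $r\ge0$, $t\ge1$ and $\eps>0$ there are $R$ and $\gamma>0$ with the following property. If $|A|\ge\eps|G|$, then every balanced $R\times t$ array in $H$ has an increasing tuple $\bn$ with $h(v(\bn))\ge\gamma$.
\end{proposition}

\begin{proof}
If $H=0$, this is Lemma~\ref{lem:super}. Otherwise, assign to each prime a pair of indices as in \eqref{eq:two}. Grouping Sylow subgroups accordingly gives $G=\bigoplus_{e\in\binom{[r]}2}G^e$, where $d_i$ is invertible on $G^e$ for $i\in e$. We write $z^e$ for the components of $z\in G$, and $ij$ for $\{i,j\}$.

For $x\in K_0$ and $z,w\in G$, put
\[
x_i'=x_i+\sum_{j>i}d_i^{-1}(z^{ij}+w^{ij})-\sum_{j<i}d_i^{-1}z^{ij},
\qquad \Phi_x(w)=\PP_z(x'\in A^r).
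\]
For fixed $z$ and $w$, the translation $x\mapsto x'$ maps $K_0$ onto $K_{gw}$. Hence
\begin{equation}\label{eq:avg}
h(gw)=\EE_{x\in K_0}\Phi_x(w).
\end{equation}
Lift the given array to a balanced array $(w_{\nu,j})$ in $G$ with $gw_{\nu,j}=v_{\nu,j}$, by lifting all but the last entry of each row arbitrarily.

By Lemma~\ref{lem:super}, at least a $\delta/2$ fraction of the $x\in K_0$ have $\Phi_x(0)\ge\delta/2$. Fix such an $x$. Then $\Phi=\Phi_x$ has the form
\begin{equation}\label{eq:network}
\Phi(w)=\EE_z\prod_{i=1}^rf_i\bigl((z^{ij})_{j<i},(z^{ij}+w^{ij})_{j>i}\bigr)
\end{equation}
with $\{0,1\}$-valued functions $f_i$.

\begin{claim}\label{cl:separate}
There are $R_0$ and $\beta>0$, depending only on $r,t,\delta$, such that any $R_0$ rows contain increasing tuples $\bn_e$, one for each pair $e$, with $\Phi\bigl(\sum_ew(\bn_e)^e\bigr)\ge\beta$.
\end{claim}

\begin{poc}
Start from $u=0$ and fill in one component at a time. Suppose $\Phi(u)\ge\alpha$ and $u^e=0$. Fix the components of $z$ other than $z^e$, and let $F\subseteq G^e$ be the set of $z^e$ for which the product defining $\Phi(u)$ equals $1$. For at least an $\alpha/2$ fraction of the choices, $F$ has density at least $\alpha/2$. If $y\in G^e$ and $z^e,z^e+y\in F$, then the product defining $\Phi(u+y)$ also equals $1$. Apply Lemma~\ref{lem:walk} to the $e$-components of the chosen rows. If $R_0\ge8t/\alpha$, it gives
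\[
\EE_\bn\Phi\bigl(u+w(\bn)^e\bigr)\ge\frac\alpha2\Bigl(\frac{\alpha}{8t}\Bigr)^{t+1}.
\]
Choose $\bn_e$ attaining at least this value. The claim follows after $\binom r2$ steps.
\end{poc}

\begin{claim}\label{cl:color}
Each $G^e$ has a coloring $\kappa_e$ with $O_{r,\beta}(1)$ colors such that $|\Phi(u)-\Phi(u')|\le\beta/2$ whenever $\kappa_e(u^e)=\kappa_e(u'^e)$ for all $e$.
\end{claim}

\begin{poc}
Apply Theorem~\ref{thm:weak} to each $f_i$ with $\eta=\beta/(8r)$, and replace $f_i$ by $\tilde f_i$ in \eqref{eq:network}, one index at a time. Once the $z^e$ with $i\notin e$ are fixed, the factor with index $j\ne i$ depends only on $z^{ij}$. So each replacement changes the value by at most $\eta$, uniformly in $w$. The resulting function $\tilde\Phi$ is within $\beta/8$ of $\Phi$.

On $G^{ij}$ take the common refinement of the partitions coming from $f_i$ and $f_j$. For $y\in G^e$ and uniform $z^e$, let $\mu_e(y)$ be the joint law of the parts containing $z^e$ and $z^e+y$. Then $\tilde\Phi(u)$ is the integral of a fixed $[0,1]$-valued function against $\bigotimes_e\mu_e(u^e)$. The laws $\mu_e(y)$ lie in a simplex of bounded dimension. Partition it into boundedly many cells of total variation diameter at most $\beta/(4r^2)$, and color $y$ by the cell containing $\mu_e(y)$.
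\end{poc}

Color each increasing tuple $\bn$ by $(\kappa_e(w(\bn)^e))_e$. For $R$ large in terms of $r,t,\eps$, Ramsey's theorem gives $R_0$ rows on which this coloring is constant. Take the tuples $\bn_e$ of Claim~\ref{cl:separate}, and any one tuple $\bn$, within these rows. Claim~\ref{cl:color} shows that $\Phi_x(w(\bn))\ge\beta/2$.

Thus at least a $\delta/2$ fraction of the $x$ admit such a tuple. By \eqref{eq:avg}, $\sum_\bn h(v(\bn))\ge\delta\beta/4$, and we may take $\gamma=\delta\beta/(4R^t)$.
\end{proof}

\subsection{Finding a solution}

Assume (b) and suppose that (a) fails. Along a subsequence there are $\cL$-solution-free sets $A\subseteq G$ of density at least some fixed $\eps>0$ with $\chi(A)\to\infty$. Below, ``bounded'' means bounded independently of $n$.

Let $m$ be the least positive integer for which $\chi(A\cap G[m])$ is unbounded, or $m=0$ if there is none. Pass to a subsequence on which $E=A\cap G[m]$ has $\chi(E)\to\infty$. If $m\nmid c$, then $E\cap G[c]=A\cap G[\gcd(m,c)]$ has bounded chromatic number. So Fact~\ref{fact:chi}(1) and (2) give
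\begin{equation}\label{eq:avoid}
\chi(\{y\in E:cy\in Y\})\text{ is bounded whenever $m\nmid c$ and $|Y|$ is bounded.}
\end{equation}
Note that $m\ne1$, so this applies to $c=1$.

By regularity $|G[m]|\to\infty$, so there is an $m$-forcing set $I$. Let $J=[k]\setminus I=\{j_1,\dots,j_{t-1}\}$. By (F1) we may use the notation of Section~\ref{sec:count} for $(c_i)_{i\in I}$, with $H=g_IG$ and $H_{ab}=\gab G$. Take $R,\gamma$ from Proposition~\ref{prop:rec}, and take $\Gamma$ from Proposition~\ref{prop:ap} with $\tau=\gamma/6$. Put
\begin{align*}
T'&=\{y\in G[m]:c_jy\in H\text{ for all }j\in J,\text{ and }sy\in D\},\\
B&=\{y\in T':|\zeta(sy)-1|\le\tau\text{ for all }\zeta\in\Gamma\}.
\end{align*}
Since $sy=\sum_{j\in J}c_jy$, conditions (F2) and (F3) show that $T'$ has bounded index in $G[m]$. Partition $T'$ according to the approximate values of the $\zeta(sy)$, and copy this partition to the cosets of $T'$. Fact~\ref{fact:chi}(3) shows that $\chi(G[m]\setminus B)$ is bounded. Therefore $\chi(E\cap B)\to\infty$.

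Let $C=\sum_i|c_i|$. By \eqref{eq:avoid} and Fact~\ref{fact:chi}(1), for large $n$ we can successively choose distinct $y_1,\dots,y_R\in E\cap B$ such that
\begin{equation}\label{eq:generic}
c_jy_\nu\notin H_{ab}+\Bigl\{\sum_{\nu'<\nu}u_{\nu'}y_{\nu'}:u_{\nu'}\in\ZZ,\ |u_{\nu'}|\le C\Bigr\}
\end{equation}
for every $j\in J$ with $m\nmid c_j$ and every pair $a,b$ for which $|H_{ab}|$ is bounded.

The array with rows $(-c_{j_1}y_\nu,\dots,-c_{j_{t-1}}y_\nu,\,sy_\nu)$ is balanced and has entries in $H$. Let $\bn$ be given by Proposition~\ref{prop:rec}. Put $x_{j_l}=y_{\nu_l}$ for $l<t$, and $v=-\sum_{j\in J}c_jx_j$. Then $h(v+sy_{\nu_t})\ge\gamma$. As $y_{\nu_t}\in B$, Proposition~\ref{prop:ap} gives $h(v)\ge\gamma/2$.

Choose $(x_i)_{i\in I}$ uniformly in $K_v$. The full tuple solves $\cL$, and it lies in $A^k$ with probability at least $\gamma/2$. It remains to check distinctness. The $x_j$ with $j\in J$ are distinct. By Lemma~\ref{lem:basic}, $\PP(x_i=x_j)=1/|G|$ for $i\in I$ and $j\in J$, and $\PP(x_a=x_b)\to0$ for each pair in $I$ with $[G:H]\,|H_{ab}|\to\infty$.

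For any other pair $a,b\in I$, the group $H_{ab}$ has bounded order, and (F4) provides $j\in J$ with $m\nmid c_j$. Among such $j$, take the one whose row is last. The terms of $v$ with $m\mid c_j$ vanish, so \eqref{eq:generic} gives $v\notin H_{ab}$. Hence $\PP(x_a=x_b)=0$.

For large $n$ we obtain a solution in $A$ with distinct coordinates, a contradiction. \qed

\section{K\v{r}\'i\v{z} sets for arbitrary moduli}\label{sec:kriz}

This section provides the obstruction corresponding to (F3). It is essential that the measure below does not depend on $M$.

\begin{theorem}\label{thm:kriz}
Let $q\ge2$ and $k,M\ge1$. There are $N$, a set $S\subseteq\ZZ_q^N\setminus\{0\}$ with $\chi(S)>M$, and a compact set $\Omega\subseteq\TT^N$ of measure at least $1/(12q)$, such that
\[
\frac{b_1z_1+\dots+b_kz_k}{q}\notin\Omega-\Omega
\]
for all $z_1,\dots,z_k\in S$ and all integers $b_1,\dots,b_k$ with $q\nmid\sum_jb_j$.
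\end{theorem}

\subsection{A graph on step functions}

Let $\cS$ be the countable group of functions $[0,1)\to\ZZ_q$ generated by the indicators of dyadic intervals. Put
\[
\|u\|_*=\inf\Bigl\{\sum_i|P_i|^{1/8}:u=\sum_ia_i1_{P_i}\Bigr\},
\]
where the infimum is over finite sums with $a_i\in\ZZ_q$ and $P_i$ dyadic. This is symmetric and subadditive, and the constant function $\bm1$ has $\|\bm1\|_*=1$.

\begin{lemma}\label{lem:step}
For $0<\eta<1$, the graph $\Cay(\cS,\{\bm1+u:\|u\|_*<\eta\})$ has infinite chromatic number.
\end{lemma}

\begin{proof}
Suppose that it has a proper coloring with classes $C_1,\dots,C_M$. Let $X$ be the set of maps $\phi:\cS\to[0,1]^M$ such that, for all $x,y$,
\[
\|\phi(x)-\phi(y)\|_\infty\le\|x-y\|_*\qquad\text{and}\qquad\|\phi(x+\bm1)-\phi(x)\|_\infty\ge\eta .
\]
It contains $x\mapsto(\min\{1,\operatorname{dist}(x,C_i)\})_i$, where distance refers to $\|\cdot\|_*$. It is invariant under translations and sequentially compact under pointwise convergence. Any limit of translates of $\phi$ keeps all periods of $\phi$.

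\begin{claim}
Let $\ell$ be prime, $a\in\ZZ$, and $P$ a dyadic interval. If every element of $\ell a\cS$ is a period of $\phi\in X$, then some limit of translates of $\phi$ has the period $a1_P$.
\end{claim}

\begin{poc}
Fix a finite $Y\subseteq\cS$ and $\tau>0$. Split $P$ into $N$ equal intervals $P_i$, with $N$ a large power of two. For $v\in\ZZ^N$ put $\sigma(v)=\sum_iav_i1_{P_i}$. The vector $(\phi(y+\sigma(v)))_{y\in Y}$ depends only on $v$ modulo $\ell$. Rounding its entries down to multiples of $\tau$ colors $\ZZ_\ell^N$ with a number of colors bounded independently of $N$.

Lemma~\ref{lem:hamming} gives two points of the same color. Lift them to $v,v'\in\ZZ^N$ so that $v'-v-\bm1$ has at most $R$ nonzero entries, with $R$ independent of $N$. For large $N$,
\[
\|\sigma(v')-\sigma(v)-a1_P\|_*\le RN^{-1/8}\le\tau .
\]
The translate $\phi'=\phi(\cdot+\sigma(v))$ thus satisfies $\|\phi'(y+a1_P)-\phi'(y)\|_\infty\le2\tau$ for $y\in Y$. Let $Y$ exhaust $\cS$, let $\tau\to0$, and take a subsequential limit.
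\end{poc}

Apply the claim to all dyadic intervals in turn and take a further limit. This turns an element of $X$ invariant under $\ell a\cS$ into one invariant under $a\cS$. Starting from $q\cS=0$ and removing the prime factors of $q$ one by one, we find a constant map in $X$. This contradicts the definition of $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kriz}}

Take $\eta=1/(6qk)$. By Lemma~\ref{lem:step} and the de Bruijn--Erd\H{o}s theorem, some finite subgraph of that graph has chromatic number greater than $M$. Let $S$ be the finite set of generators it uses. Write each $z\in S$ as $\bm1+\sum_ia_i1_{P_i}$ with $\sum_i|P_i|^{1/8}<\eta$. Choose a power of two $N$ such that all these intervals have length at least $1/N$, and all vertices of the subgraph are constant on the dyadic intervals of length $1/N$. Identifying such step functions with vectors, we have $S\subseteq\ZZ_q^N\setminus\{0\}$ and $\chi(S)>M$.

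View $x\in\TT^N$ as a step function too. For dyadic $P$ with $|P|\ge1/N$, put
\[
W_x(P)=\sqrt N\int_P\e(x(\theta))\,d\theta,\qquad W_x=W_x([0,1)).
\]
Define the compact set
\[
\Omega=\Bigl\{x:\ |W_x(P)|\le3|P|^{1/8}\text{ for all such }P,\quad|W_x|\ge\tfrac12,\quad|\arg W_x|\le\tfrac{\pi}{2q}\Bigr\}.
\]

\noindent\textbf{Measure.} For uniform $x$ we have $\EE|W_x(P)|^2=|P|$ and $\EE|W_x(P)|^4\le2|P|^2$. By Markov's inequality, the first condition fails with probability at most $\frac2{81}\sum_{j\ge0}2^{-j/2}<\frac1{10}$. By the Paley--Zygmund inequality, the second holds with probability at least $\frac9{32}$. So both hold with probability greater than $\frac16$. Adding a constant to $x$ preserves them and rotates $W_x$. Hence $\Omega$ has measure at least $1/(12q)$.

\smallskip
\noindent\textbf{Differences.} We can write $\sum_jb_jz_j=b\bm1+u$, where $q\nmid b$ and $u=\sum_ia_i1_{P_i}$ with $|P_i|\ge1/N$ and $\sum_i|P_i|^{1/8}<k\eta$. Suppose that $x$ and $x'=x+(b\bm1+u)/q$ both lie in $\Omega$.

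Add the terms $a_i1_{P_i}/q$ to $x$ in order of decreasing length. When $P_i$ is reached, the sum of the earlier terms is constant on $P_i$. So this step changes $W$ by at most $2|W_x(P_i)|$. Consequently
\[
|W_{x'}-\e(b/q)W_x|=|W_{x+u/q}-W_x|<6k\eta=1/q .
\]
But $W_{x'}$ and $\e(b/q)W_x$ have modulus at least $1/2$, and the angle between them is at least $\pi/q$. Their distance is thus at least $\sin(\pi/(2q))\ge1/q$, a contradiction. \qed

\subsection{Several moduli at once}

\begin{corollary}\label{cor:digraph}
Let $\mathcal Q$ be a finite set of integers $q\ge2$, and let $k,M\ge1$. There is a finite oriented graph $\Lambda$ of girth greater than $k$ and chromatic number greater than $M$ with the following property. For each $q\in\mathcal Q$, there is an arc-preserving map $\phi_q:\Lambda\to\Cay(\ZZ_q^{N_q},S_q)$, where $(N_q,S_q,\Omega_q)$ satisfies the conclusion of Theorem~\ref{thm:kriz}.
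\end{corollary}

\begin{proof}
We use a standard product argument. Let $\Lambda_1,\Lambda_2$ be digraphs with $\chi(\Lambda_1)>M$ and $\chi(\Lambda_2)>M^{|V(\Lambda_1)|}$. Their product has an arc $(x,y)\to(x',y')$ when $x\to x'$ and $y\to y'$. Given an $M$-coloring $\kappa$ of the product, some arc $y\to y'$ has $\kappa(\cdot,y)=\kappa(\cdot,y')$. Some arc $x\to x'$ then has $\kappa(x,y)=\kappa(x',y)=\kappa(x',y')$. So the product has chromatic number greater than $M$.

Start with a tournament on $M+1$ vertices. For each $q\in\mathcal Q$ in turn, multiply by a Cayley digraph from Theorem~\ref{thm:kriz} of sufficiently large chromatic number. Apply Theorem~\ref{thm:sparse} to the underlying graph of the result, and orient each edge of the sparse graph so that it is mapped to an arc.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} $(a)\Rightarrow(b)$}\label{sec:nec}

Suppose that $T=G[m]$ has $|T|\to\infty$ and that no set is $m$-forcing. Let $C=\sum_i|c_i|$. For every $M$ and all large $n$, we construct an $\cL$-solution-free set $A\subseteq G$ with $\chi(A)>M/(4C^2)$, whose density is bounded below by a positive constant independent of $M$ and $n$. This shows that (a) fails.

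Say that $I\subseteq[k]$ has \emph{type $i$} if (F$i$) is the first condition it violates. For each $I$ of type 3 or 4, fix a violating pair $a,b\in I$. Put $H_I=g_IG$ for type 2, and $H_I=\gab G$ for type 3. In both cases
\[
\mathfrak a_I=\{u\in\ZZ:uT\lesssim H_I\}
\]
is an ideal. For type 2, some $c_j$ with $j\notin I$ lies outside $\mathfrak a_I$. For type 3, we have $s_I\in\mathfrak a_I$ and $s\notin\mathfrak a_I$. So we can fix $q_I\ge2$ with
\begin{equation}\label{eq:q}
\mathfrak a_I\subseteq q_I\ZZ\qquad\text{and}\qquad q_I\nmid\sum_{j\notin I}c_j .
\end{equation}
Indeed, take the positive generator of $\mathfrak a_I$, or $C+1$ if $\mathfrak a_I=0$.

\subsection{The sparse part}

Apply Corollary~\ref{cor:digraph} to the moduli $q_I$. The resulting digraph $\Lambda$, with vertex set $V$, does not depend on $n$. Choose $y_v\in T$ independently and uniformly for $v\in V$, and let
\[
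E=\{y_{v'}-y_v:v\to v'\text{ is an arc of }\Lambda\}.
\]
With probability $1-o(1)$ the $y_v$ are distinct, and then $\chi(E)>M$.

Let $I$ have type 2 or 3, and fix $u\in\ZZ^V$ with some coordinate $u_w\notin\mathfrak a_I$. Conditioning on all $y_v$ other than $y_w$, and using regularity, gives
\begin{equation}\label{eq:free}
\PP\Bigl(\sum_vu_vy_v\in H_I\Bigr)\le\frac1{[u_wT+H_I:H_I]}\longrightarrow0 .
\end{equation}

\begin{claim}\label{cl:type2}
Let $I$ have type 2. With probability $1-o(1)$, we have $\sum_{j\notin I}c_jx_j\notin H_I$ for all choices of distinct $x_j\in E$.
\end{claim}

\begin{poc}
Distinct elements come from distinct arcs. Fix an assignment of distinct arcs to the indices $j\notin I$. By the girth condition, the arcs with $c_j\notin\mathfrak a_I$ form a nonempty forest. Let $w$ be a leaf. When $\sum_{j\notin I}c_jx_j$ is expanded, the coefficient of $y_w$ is congruent modulo $\mathfrak a_I$ to $\pm c_j$ for a single $c_j\notin\mathfrak a_I$. Apply \eqref{eq:free}, and take a union bound over the boundedly many assignments.
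\end{poc}

\begin{claim}\label{cl:kronecker}
Let $I$ have type 3. Fix $0<\rho<1/2$ and $\theta\in\TT^V$ with $q_I\theta=0$. With probability $1-o(1)$, some homomorphism $\psi:G\to\TT$ vanishing on $H_I$ has $\|\psi(y_v)-\theta_v\|<\rho$ for all $v$.
\end{claim}

\begin{poc}
On $\TT^V$ let $Q(x)=|V|^{-1}\sum_v\cos^2(\pi x_v)$. Let $\kappa<1$ be its maximum on the set where some $\|x_v\|\ge\rho$. Since $Q(0)=1$, we can fix an integer $L$ with $\int Q^L>\kappa^L$. The trigonometric polynomial $P=Q^L-\kappa^L$ has nonnegative Fourier coefficients, and $\widehat P(0)>0$. Averaging over all $\psi$ that vanish on $H_I$ gives
\[
\EE_\psi P\bigl((\psi(y_v)-\theta_v)_v\bigr)=\sum_{u:\ \sum_vu_vy_v\in H_I}\widehat P(u)\,\e(-u\cdot\theta).
\]
By \eqref{eq:free}, with probability $1-o(1)$ every nonzero term has $u\in\mathfrak a_I^V$. Then $u\cdot\theta=0$ by \eqref{eq:q}, so the average is positive. Any $\psi$ giving a positive value of $P$ is as required.
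\end{poc}

\begin{claim}\label{cl:type3}
Let $I$ have type 3. With probability $1-o(1)$ there is $F_I\subseteq G$ of density at least $1/(12q_I)$ such that
\[
c_a(x_a-x_b)+\sum_{j\notin I}c_jx_j\notin H_I\qquad\text{for all }x_a,x_b\in F_I\text{ and }x_j\in E.
\]
\end{claim}

\begin{poc}
Write $q=q_I$ and $\Omega=\Omega_q$. By \eqref{eq:q} and Theorem~\ref{thm:kriz}, the finite set $\{\frac1q\sum_{j\notin I}c_jz_j:z_j\in S_q\}$ misses the compact set $\Omega-\Omega$. Fix $\rho>0$ so that their distance in the maximum metric exceeds $2C\rho$. Applying Claim~\ref{cl:kronecker} in each coordinate gives a homomorphism $\Psi:G\to\TT^{N_q}$ that vanishes on $H_I$ and sends each $y_v$ to within $\rho$ of $\phi_q(v)/q$. Each element of $E$ is sent to within $2\rho$ of $S_q/q$. Hence $\Psi(\sum_{j\notin I}c_jx_j)\notin\Omega-\Omega$ for all $x_j\in E$.

By averaging, there is $\omega\in\TT^{N_q}$ such that $F_I=\{x:\Psi(c_ax)\in\Omega+\omega\}$ has density at least $1/(12q)$. For $x_a,x_b\in F_I$ we have $\Psi(c_a(x_b-x_a))\in\Omega-\Omega$, which proves the claim.
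\end{poc}

For large $n$, fix a choice of the $y_v$ for which $\chi(E)>M$ and the conclusions of Claims~\ref{cl:type2} and~\ref{cl:type3} hold for all relevant $I$.

\subsection{The dense part}

Let $I$ have type 4, and let $\Delta_I$ be the subgroup of values of $x_a-x_b$ on the solutions of $\sum_{i\in I}c_ix_i=0$. By Lemma~\ref{lem:basic}, $|\Delta_I|=[G:g_IG]\,|\gab G|$, which is bounded. Let $F_I$ contain one element from each coset of $\Delta_I$.

To handle type 1, take a homomorphism $\psi:G\to\TT$ whose order $N$ is the exponent of $G$. If $N\le4C$, put $\theta=1/N$. Otherwise choose $\theta\in\psi(G)\cap[\frac1{4C},\frac1{2C}]$. For large $n$, every $I$ of type 1 has $N\nmid s_I$, and hence $\|s_I\theta\|\ge1/(4C)$. Put
\[
B=\Bigl\{x:\|\psi(x)\|<\frac1{4C^2}\Bigr\},\qquad F_0=\Bigl\{x:\|\psi(x)-\theta\|<\frac1{4C^2}\Bigr\}.
\]
The set $F_0$ is a translate of $B$. Splitting $\TT$ into $4C^2$ equal half-open arcs, we see from Fact~\ref{fact:chi} that $F_0$ has density at least $1/(4C^2)$ and that $\chi(E\cap B)>M/(4C^2)$.

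Intersect $F_0$ with independent random translates of all the $F_I$ of types 3 and 4. Some outcome $F$ has density at least
\[
\frac1{4C^2}\prod_{I\text{ of type }3}\frac1{12q_I}\prod_{I\text{ of type }4}\frac1{|\Delta_I|},
\]
which is bounded below independently of $M$ and $n$. Thus
\[
A=F\cup(E\cap B)
\]
has the required density and chromatic number.

Suppose that distinct $x_1,\dots,x_k\in A$ solve $\cL$. Let $I=\{i:x_i\in F\}$, so that $x_j\in E\cap B$ for $j\notin I$.

\smallskip
\noindent\textbf{Type 1.} The point $\psi(\sum_ic_ix_i)$ is at distance less than $1/(4C)$ from $s_I\theta$, so it is nonzero.

\smallskip
\noindent\textbf{Type 2.} The equation gives $\sum_{j\notin I}c_jx_j\in g_IG$, contrary to Claim~\ref{cl:type2}.

\smallskip
\noindent\textbf{Type 3.} By (F1), $(c_a+c_b)G\subseteq H_I$. Modulo $H_I$ the equation therefore reads $c_a(x_a-x_b)+\sum_{j\notin I}c_jx_j=0$. Since $x_a-x_b\in F_I-F_I$, this contradicts Claim~\ref{cl:type3}.

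\smallskip
\noindent\textbf{Type 4.} For $j\notin I$ we have $m\mid c_j$ and $x_j\in G[m]$, so $c_jx_j=0$. Thus $x_a-x_b\in\Delta_I\cap(F_I-F_I)=\{0\}$.

\smallskip
Each case is impossible, so $A$ is $\cL$-solution-free. This proves Theorem~\ref{thm:main}. \qed

\section{The explicit criteria}\label{sec:explicit}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
(1) Here $|uG|\to\infty$ for every $u\ne0$. A set $I$ as in the statement therefore satisfies (F4), and it is $m$-forcing for every $m$. Conversely, let $I$ be $0$-forcing. By (F1), $s_I=0$, and by (F2), $I\ne\varnothing$. If $|I|\ge3$ we are done. Otherwise $|I|=2$, so (F3) gives $s=0$ and we can use $[k]$ in place of $I$.

(2) In a regular sequence of bounded rank the exponents tend to infinity, and $uG$ has bounded index for each $u\ne0$. So (F2) and (F3) are automatic in (1).

(3) The relevant $m$ are the multiples of $\ell$. If $\ell$ divides all coefficients, then $\varnothing$ is $m$-forcing. So is any set of at least three coefficients prime to $\ell$ whose sum is divisible by $\ell$.

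Conversely, let $I$ be $\ell$-forcing, and put $U=\{i:\ell\nmid c_i\}$. By (F1), $\ell\mid s_{I\cap U}$, so $|I\cap U|\ne1$. If $|I\cap U|\ge3$ we are done. If $I\cap U=\varnothing$, then (F2) gives $U=\varnothing$. If $I\cap U=\{a,b\}$, then (F3) gives $\ell\mid s_U$, and (F4) gives $|U|\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that the threshold vanishes. Along a regular subsequence of $(\ZZ_{n!})^n$, for $v\ne0$ we have $uG\lesssim vG$ exactly when $v\mid u$. So Corollary~\ref{cor:cases}(1) gives (i), and Corollary~\ref{cor:cases}(3) gives (ii).

Now assume (i) and (ii). Take a regular sequence and an $m$ with $|G[m]|\to\infty$. The set $I$ from (i) satisfies (F1)--(F3). Suppose that (F4) fails for the pair $a,b$. Then $m\mid c_j$ for all $j\notin I$, and both $[G:g_IG]$ and $|\gab G|$ are bounded. Since $\gab\ne0$, the exponent of $G$ is bounded. Hence some prime $\ell\mid m$ has $|G[\ell]|=[G:\ell G]\to\infty$. This forces $\ell\mid\gab$ and $\ell\nmid g_I$. As $s_I=0$, the prime $\ell$ divides neither $c_a$ nor $c_b$, while it divides all other coefficients. This contradicts (ii). So $I$ is $m$-forcing, and Theorem~\ref{thm:main} applies.
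\end{proof}

\section{Concluding remarks}

The quantifier over $m$ in Theorem~\ref{thm:main} cannot be dropped. For $x_1-x_2+2x_3+4x_4=0$ over $\ZZ_6^n\times\ZZ_5$, only $\varnothing$ and $\{1,2\}$ satisfy (F1). The second is $0$-forcing, but neither is $2$-forcing, so the threshold is positive.

We have decided only when the threshold vanishes, and have not tried to compute its positive values. Our upper bounds on the chromatic number pass through Ramsey's theorem and the density Hales--Jewett theorem, and are very weak.

\begin{problem}
Suppose that $\cL$ satisfies the conditions of Theorem~\ref{thm:all}. Does every $\cL$-solution-free set $A\subseteq G$ of density $\eps\le1/2$ satisfy $\chi(\Cay(G,A))\le\eps^{-O_\cL(1)}$ once $|G|$ is large in terms of $\eps$?
\end{problem}

\end{document}
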